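# Sample size threshold of memoryless bit dissemination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ agents holds one bit and has no other memory. In every round it looks at $k$ random agents and updates its bit. One agent, the source, never updates, and the others must adopt its bit from any initial configuration. The smallest $k$ for which this can be done in polylogarithmic time was known only to be unbounded and at most about $(\log n)^{4.05}$.

We show that the threshold is $\log_{5/4}n$, up to an additive $O(\log\log n)$. More generally, for $k=\Omega(\log n)$ the optimal time is $1+n(4/5)^k$ up to a polylogarithmic factor. We also prove that the minority dynamics without a source reaches consensus in polylogarithmic time for every odd $k=O(\log n)$ with $k\ge\log_{5/4}n$. The constant is again sharp.

## 1. Introduction

### 1.1. The model

The simplest way for a population to agree is the *voter model*, in which every agent copies a random agent in each round. If one agent never changes its opinion, everybody eventually adopts that opinion, but this takes a time of order $n$. *Majority rules* agree much faster. However, they suppress a rare opinion, so a single informed agent has almost no influence on them.

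The *bit dissemination problem* of Boczkowski, Korman and Natale [3] asks for a rule that is both fast and responsive to one informed agent. We consider its memoryless form, as formulated in [4].

**Definition 1.1.** Let $n\ge2$ and $k\ge1$. A *rule* is a pair of functions $g_0,g_1:\{0,\dots,k\}\to[0,1]$, which may depend on $n$. There are $n$ agents with opinions in $\{0,1\}$. One of them, the *source*, always holds the opinion $z$. In each round, all other agents independently sample $k$ agents, uniformly and with replacement. An agent with opinion $i$ that sees $j$ ones takes opinion $1$ with probability $g_i(j)$, and opinion $0$ otherwise.

Let $X_t$ be the number of ones at time $t$. The *convergence time* is
$$\tau=\inf\{t: X_{t'}=zn\text{ for all }t'\ge t\}.$$
Let $\tau^*(n,k)$ be the infimum over rules of the maximum of $\mathbb E[\tau]$ over $z$ and $X_0$.

For odd $k$, the *minority rule* adopts the less frequent opinion in the sample, or the common opinion if the sample is unanimous. We also study this rule without a source. In that case $\tau$ is the hitting time of $\{0,n\}$.

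A fast rule must amplify a small minority, since it may contain the source. It must also eliminate a small minority, in order to finish. The minority rule does both by overshooting, and its mean dynamics is non-monotone and chaotic.

### 1.2. Main questions and results

Becchetti et al. [2] proved that the minority rule converges in polylogarithmic time when $185\sqrt{n\log n}\le k\le n/2$. D'Archivio and Vacus [4] proved that for constant $k$ every rule needs time $n^{1-o(1)}$. These papers raise two questions.

- What is the smallest sample size for which some rule disseminates a bit in polylogarithmic time?
- What is the smallest sample size for which the minority rule converges in polylogarithmic time?

The closest work is by Giakkoupis, Los, Sauerwald and Ziccardi [7]. Under an arithmetic condition on $\log n/\log k$, they prove fast convergence of the minority rule for $(\log n)^{2.1}\le k=n^{o(1)}$ without a source, and for $(\log n)^{4.05}\le k=n^{o(1)}$ with one. They also report an independent result of Berenbrink, Giriyan, Götte and Richa for $k=\Theta(\log^2n)$ without a source. They leave open whether logarithmic samples suffice, and whether a modified rule can avoid the arithmetic condition.

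We begin with a lower bound for all rules and all sample sizes.

**Theorem 1.2.** For every $n,k$ and every rule, there are $z$ and $X_0$ such that for all $t\ge1$,
$$\mathbb P[\tau\le t]\le \frac{144\,(k+1)^4\,t}{n(4/5)^k}.$$

This bound is attained up to a polylogarithmic factor.

**Theorem 1.3.** For every $\alpha>0$ there is $C$ such that the following holds for all large $n$ and all $k\ge\alpha\log n$. There is an explicit rule for which, for every $z$ and $X_0$,
$$\tau\le(\log n)^C\bigl(1+n(4/5)^k\bigr)$$
in expectation and with probability at least $1-1/n$.

The voter model gives $\tau^*=O(n\log n)$ for every $k$ [4, Theorem 2]. Combining these bounds answers the first question.

**Corollary 1.4.** Let $k=k(n)$. Then $\tau^*(n,k)$ is polylogarithmic if and only if $k\ge\log_{5/4}n-O(\log\log n)$. If $k/\log n\to\kappa\in[0,\infty)$, then
$$\frac{\log\tau^*(n,k)}{\log n}\longrightarrow\max\{0,\,1-\kappa\log(5/4)\}.$$

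Without a source, the minority rule itself is fast from the same threshold.

**Theorem 1.5.** For every $A$ there is $C$ such that the following holds for all large $n$ and all odd $k$ with $\log_{5/4}n\le k\le A\log n$. From every initial state, the minority rule without a source satisfies $\tau\le(\log n)^C$ in expectation and with probability at least $1-1/n$.

**Remark 1.6.** The constant in Theorem 1.5 is optimal. By [7, Theorem 1.3(b)], for odd $n,k$ with $17\le k\le(1-\varepsilon)\log_{5/4}n$, the minority rule needs time $\exp(\Omega(n^\varepsilon/k))$ from some initial state, with high probability. The quantity $(4/5)^k$ already appears there, for that particular rule.

With a source, the unmodified minority rule can be slow even for $k\ge8\log n$ [7, Theorem 1.3(a)]. The rule in Theorem 1.3 adopts a very small sampled minority with reduced probability. Modifications of this kind were suggested in [7] on the basis of experiments.

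### 1.3. Similar models and further questions

The protocol of [3] lets agents display messages other than their opinions. Korman and Vacus [8] use opinions only, with $\Theta(\log n)$ samples, but allow $O(\log\log n)$ bits of memory. If memoryless agents update one at a time, $\Omega(n^2)$ updates are needed for every sample size [1].

Our powers of $\log n$ are large, and our proof of Theorem 1.5 uses $k=O(\log n)$. This leaves the following open.

**Question 1.7.** What is the order of $\tau^*(n,k)$ at $k=\lceil\log_{5/4}n\rceil$? Does Theorem 1.5 extend to all larger odd $k=n^{o(1)}$?

### 1.4. Comparison with branching annihilating random walk

Perl, Sen and Yadin [9] studied the non-monotone chain
$$X_{t+1}\sim\operatorname{Bin}(n,\lambda pe^{-\lambda p}),\qquad p=X_t/n.$$
Small populations grow in this chain, and they showed that extinction comes as a sudden collapse. Near zero they use exponential sub- and supermartingales from Galton–Watson theory. They compare binomial transition probabilities by their ratios. Away from zero they count unusual steps and estimate the cost of each.

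We apply this view to consensus. Any rule that can quickly leave a wrong consensus has mean map at least $\frac12p(1-p)^k$, which has the same shape as $\lambda pe^{-\lambda p}$. Section 2 uses this to limit how deep a collapse can be. For the upper bounds, Lemma 4.1 is a time-dependent version of the martingales of [9], Lemma 3.2 is a ratio bound, and Section 4.2 steers the chain by a bounded number of unusual steps.

Unlike [9], we do not condition on absorption, so we must show that the chain finds a state from which it can collapse. For this we freeze all but one of the noise variables and follow an interval of trajectories. Its growth is controlled by a bounded distortion argument, a classical tool for expanding interval maps; see [10, 5]. The lower bound borrows from [4] the idea of counting the roots of the drift.

### 1.5. Preliminaries and notation

Logarithms without a base are natural. Throughout,
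$$\theta=(4/5)^k,\qquad q=1-p,\qquad Y\sim\operatorname{Bin}(k,p).$$
The *mean map* of a rule is $F(p)=\mathbb E[p\,g_1(Y)+q\,g_0(Y)]$. Given $X_t=x$, the variable $X_{t+1}$ is a sum of independent Bernoulli variables. Its mean is within $1$ of $nF(x/n)$, and its variance is at most its mean.

We use four standard estimates. The Chernoff bound gives
$$\mathbb P[Y>k/2]\le(4pq)^{k/2}\qquad(p\le1/2),\tag{1}$$
which is at most $\theta$ when $p\le1/5$. For $1/5\le p\le4/5$ and $j\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$,
$$\mathbb P[\operatorname{Bin}(N,p)=j]\ge\frac{(4pq)^{N/2}}{2(N+1)}.\tag{2}$$
If $v=Npq$, $k^3=o(\sqrt v)$ and $|y-Np|\le3k\sqrt v$, then Stirling's formula gives, as in [6, Chapter VII],
$$\mathbb P[\operatorname{Bin}(N,p)=y]=\frac1{\sqrt{2\pi v}}\exp\Bigl(-\frac{(y-Np)^2}{2v}+O\bigl(k^3/\sqrt v\bigr)\Bigr).\tag{3}$$
Finally, for large $n$, $0<\mu\le\sqrt n$ and integers $0\le y\le\sqrt n$, comparison with the Poisson law gives
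$$\mathbb P[\operatorname{Bin}(n,\mu/n)=y]\ge\frac{c}{\sqrt{y+1}}\exp\bigl(-(y-\mu)^2/\mu\bigr).\tag{4}$$

## 2. The convergence time of an arbitrary rule

This section proves Theorem 1.2. If $g_0(0)>0$ or $g_1(k)<1$, one of the consensus states is not absorbing, and $\tau=\infty$ almost surely for that $z$. So assume $g_0(0)=0$ and $g_1(k)=1$.

Put $K=k+1$. Counting the agent's own opinion as one more sample, we have
$$F(p)=\sum_{j=0}^Kf_j\,\mathbb P[\operatorname{Bin}(K,p)=j],\qquad f_j\in[0,1],\quad f_0=0,\quad f_K=1.$$
In particular $F'(0)=Kf_1$ and $|F''|\le2K^2$. Exchanging the names of the opinions replaces $F(p)$ by $1-F(1-p)$.

**Lemma 2.1.** Suppose $F'(0)>1/2$ and $F'(1)>1/2$, and let $\eta=\theta/(5(K+1))$. After possibly exchanging the opinions, $F(p)\ge\min\{p/6,\eta\}$ for all $p\in[0,1]$.

*Proof.* We have $F(p)\ge\frac12pq^k+p^K$. This is at least $p/6$ for $p\le1/K$, at least $\theta/(2K)$ for $1/K\le p\le1/5$, and at least $4\theta/5$ for $p\ge4/5$. So the claimed inequality can fail only in $(1/5,4/5)$.

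If it fails for both namings, there are $p_0,p_1\in(1/5,4/5)$ with $F(p_0)<\eta$ and $1-F(p_1)<\eta$. Let $j=\lfloor K/2\rfloor$. By (2), $\mathbb P[\operatorname{Bin}(K,p_i)=j]\ge2\eta$ for $i=0,1$. Hence
$$F(p_0)+1-F(p_1)\ge2\eta f_j+2\eta(1-f_j)=2\eta,$$
a contradiction. ∎

**Lemma 2.2.** Let $M_0=n\theta/(24K^2)$. After possibly exchanging the opinions, there is an interval $[u,v]\subset[0,M_0]$ of length $M_0/K$ such that one of the following holds:

(i) $nF(x/n)\le\max\{x,u\}$ for all $x\in[0,v]$;

(ii) $nF(x/n)\ge\min\{x,v\}$ for all $x\in[u,n]$.

*Proof.* If $F'(0)\le1/2$, then $F(p)\le p$ for $p\le1/(2K^2)$, and (i) holds with $u=0$. The case $F'(1)\le1/2$ is symmetric.

Otherwise apply Lemma 2.1. Then $F$ is increasing on $[0,1/(4K^2)]$, and $F\ge M_0/n$ on $[1/(4K^2),1]$. The polynomial $nF(x/n)-x$ has degree at most $K$ and vanishes at $0$. It therefore does not change sign on some $[u,v]\subset[0,M_0]$ of length $M_0/K$. If it is nonpositive there we get (i), and if it is nonnegative we get (ii). ∎

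*Proof of Theorem 1.2.* The claimed bound equals $6K^2t/M_0$, so we may assume $M_0\ge1$. Write $\mu=\mathbb E_x[X_1]$. If $\psi'$ is $2$-Lipschitz, then
$$\mathbb E_x[\psi(X_1)]\le\psi(\mu)+\operatorname{Var}_x(X_1)\le\psi(\mu)+\mu.$$

In case (i) take $z=1$, $X_0=1$ and $\psi(x)=(x-u)_+^2$. For $x\le v$ we have $\mu\le\max\{x,u\}+1$, so $\mathbb E_x[\psi(X_1)]\le\psi(x)+3v+2$. Stop the chain when it first exceeds $v$.

In case (ii) take $z=0$, $X_0=n-1$ and $\psi(x)=(v-x)_+^2$. For $x>u$ we have $\mu\ge\min\{x,v\}-1$. If $\mu\le2v$, then $\mathbb E_x[\psi(X_1)]\le\psi(x)+4v+1$. If $\mu>2v$, Chebyshev's inequality gives $\mathbb E_x[\psi(X_1)]\le4v^2/\mu\le2v$. Stop the chain when it is first at most $u$.

In both cases $\psi(X_0)\le1$, and the expected increment before stopping is at most $5M_0$. The chain is stopped no later than $\tau$, at a state where $\psi\ge(M_0/K)^2$. Optional stopping gives
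$$(M_0/K)^2\,\mathbb P[\tau\le t]\le1+5M_0t\le6M_0t.\qquad∎$$

## 3. Bounds on hitting probabilities

From now on $k$ is odd and $\alpha\log n\le k\le A\log n$, with $\alpha\le1$. Positive constants $c,C$ depend only on $\alpha$ and $A$ and may change from line to line. We always take $n$ large.

Given $a>1$ and an integer $r\ge2$, define a rule $g_0=g_1=g$ by
$$g(0)=0,\qquad g(j)=\frac{aj\,(1-g(j-1))}{k-j+1}\quad(1\le j<r),\qquad g(j)=1\quad(r\le j<k/2),$$
and $g(k-j)=1-g(j)$. We treat two cases together.

- *The minority case.* Here $a=k$ and $r=2$, which gives the minority rule. There is no source, and $n\theta\le1$.
- *The damped case.* There is a source, and
$$r=\lceil5/\alpha\rceil+2,\qquad M=k^{r+100}(1+n\theta),\qquad a=1+1/M.$$
Since $\log(5/4)>1/5$, we have $2kM\le n^{1-\alpha/5}$.

In both cases $g$ takes values in $[0,1]$, and $F(1-p)=1-F(p)$.

### 3.1. The mean map in logistic coordinates

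Put
$$w=p/q=e^s,\qquad G(s)=\log\frac{F(p)}{1-F(p)},\qquad d(s)=G(s)-s.$$
From here on, primes denote derivatives in $s$. The function $G$ is odd. If $O$ is the opinion adopted after seeing $Y$ ones, then
$$G'(s)=\mathbb E[Y\mid O=1]-\mathbb E[Y\mid O=0]=\frac{kp-\mathbb E[Y\mid O=0]}{\mathbb P[O=1]}.\tag{5}$$
This holds for any rule that ignores the agent's own opinion. In particular $|G'|\le k$.

We also write
$$m(s)=n\min\{F(p),1-F(p)\}=\frac{n}{1+e^{|G(s)|}},$$
and $m_x$ for the same quantity at $p=x/n$. It is essentially the expected size of the next minority. Note that $\log m$ is $k$-Lipschitz in $s$.

**Lemma 3.1.** (a) Suppose that $|s|\ge\log k$ or $m(s)\ge k^{r+10}n\theta$. Then
$$|G'(s)|\ge1,\qquad|G''(s)|\le C\,|G'(s)|\,(|G'(s)|-1).\tag{6}$$
If moreover $|s|\le\log k$, then $|G'(s)|\ge1+c$.

(b) On $(-\infty,-\log k]$ the function $d$ is increasing, and
$$G\le1,\qquad\log a\le d\le\log k+1,\qquad|d'|+|d''|\le Cd,$$
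$$c(kw)^{r-1}\le d\le(1+o(1))\bigl(a-1+Ck^rw^{r-1}\bigr).$$
Also $d(-\log k)\ge1$.

(c) In the minority case, if $|s|\le\log k+1$ and $\log k\le m(s)\le\sqrt n$, then $|G'(s)|\ge ck$.

*Proof.* By symmetry take $s\le0$. We compare $g$ with two simpler rules. Suppose that a rule $\tilde g$, with associated map $\tilde G$, satisfies
$$\mathbb P[g(Y)\ne\tilde g(Y)]\le\varepsilon\min\{F,1-F\}$$
at $s$, where $\varepsilon\le1/2$. For $i\le2$, the $i$th derivative of $\mathbb P[Y=j]$ is at most $k^i\,\mathbb P[Y=j]$ in absolute value. It follows that
$$|G^{(i)}(s)-\tilde G^{(i)}(s)|\le Ck^i\varepsilon,\qquad i=0,1,2.\tag{7}$$

*The range $p\le1/5$.* Let $G_0$ be the map of the rule that equals $g$ for $j<r$ and equals $1$ for all $j\ge r$. Put
$$Q(w)=\sum_{j<r}Q_jw^j,\qquad Q_j=(1-g(j))\binom kj.$$
The definition of $g$ says that $Q_0=1$ and $Q_j+aQ_{j-1}=\binom kj$ for $1\le j<r$. Hence
$$(1+w)^k=(1+aw)Q+N,\qquad N=\Bigl(\binom kr-aQ_{r-1}\Bigr)w^r+\sum_{j>r}\binom kjw^j.$$
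The coefficient of $w^r$ in $N$ lies between $\frac12\binom kr$ and $\binom kr$; in the minority case this is because $Q_1=0$. The comparison rule outputs $0$ with probability $q^kQ$, so
$$G_0(s)=s+\log(a+V),\qquad V=\frac{N}{wQ}.$$

Choose a monomial of $N$ with probability proportional to its value, and call its degree $r+R$. Do the same for $Q$, and call the degree $r-1-\tilde R$. Then $R,\tilde R\ge0$, and $v=\log V$ satisfies
$$v'=\mathbb E R+\mathbb E\tilde R,\qquad v''=\operatorname{Var}R-\operatorname{Var}\tilde R.$$
We have $(i+1)\mathbb P[R=i+1]\le2kw\,\mathbb P[R=i]$. Thus $\mathbb ER\le2kw$ and $\mathbb E[R(R-1)]\le2kw\,\mathbb ER$. Since $\tilde R<r$,
$$0\le v'\le r+2kw,\qquad|v''|\le(r+2kw)v'.$$
With $\gamma=V/(a+V)$ this gives
$$G_0'-1=\gamma v'\ge0,\qquad|G_0''|=|\gamma v''+\gamma(1-\gamma)v'^2|\le2(r+2kw)(G_0'-1).\tag{8}$$
By (5), $G_0'\ge kp-r+1$. So $kw\le CG_0'$, and $G_0$ satisfies (6).

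If $kp\le r+1$, then $Q\le C$. In that case $v'\ge(r-1)/Q\ge c$ and $V\ge ck^rw^{r-1}$, while $a\le k$. If $kp>r+1$, then $G_0'\ge2$. In either case
$$G_0'-1\ge c\min\{1,kw\}^{r-1}.\tag{9}$$

The two rules differ only when $Y>k/2$, an event bounded by (1). If $w\le1/k$, then $F\ge apq^{k-1}\ge cw$ and $1-F\ge q^k\ge1/e$, so we can take $\varepsilon=C(4w)^{k/2}/w$. If $w>1/k$ and $m(s)\ge k^{r+10}n\theta$, we can take $\varepsilon=k^{-10}$. In both situations (9) gives $k^2\varepsilon=o(G_0'-1)$, uniformly in $s$. By (7), this proves (a) for $p\le1/5$.

For (b), let $w\le1/k$. By (8),
$$G_0'-1+|G_0''|\le C\gamma\le C\log(a+V).$$
Therefore $d=(1+o(1))\log(a+V)$ and $|d'|+|d''|\le Cd$. The bounds in terms of $w$ follow from (9) and $V\le Ck^rw^{r-1}$. By (a), $d$ increases from its limit $\log a$ at $-\infty$. The inequalities $F\le kp$ and $1-F\ge1/e$ give $d\le\log k+1$ and $G\le1$. At $w=1/k$ we have $F\ge\mathbb P[Y=r]\ge c$, so $d(-\log k)\ge\log k-C\ge1$.

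*The range $1/5\le p\le1/2$.* Compare $g$ with $\mathbf 1_{\{j<k/2\}}$. Its map is $-G_1$, where $G_1=\log(H/(1-H))$ and $H=\mathbb P[Y>k/2]$. Differentiation gives
$$G_1'=k\binom{k-1}{(k-1)/2}\frac{(pq)^{(k+1)/2}}{H(1-H)},\qquad\frac{G_1''}{G_1'}=(k+1)\bigl(\tfrac12-p\bigr)-(1-2H)G_1'.$$
By (5), $G_1'\ge k(\frac12-p)$, and so $|G_1''|\le3(G_1')^2$. Also $G_1'\ge c\sqrt k$. This follows from the preceding lower bound when $\frac12-p\ge k^{-1/2}$, and from the explicit formula otherwise.

The rules differ with probability at most $2\,\mathbb P[Y<r]\le2k^r\theta$. So (7) applies with $\varepsilon=2k^{-10}$, which completes (a).

*Part (c).* In the minority case, each comparison rule differs from $g$ with probability at most $2\theta\le2/n$ on its range. So (7) applies with $\varepsilon=2/\log k$, and the first derivatives differ by $o(k)$.

If $p\le1/5$, then $F\ge1-q^k-\theta\ge c$. Hence $q^k\le1-F\le n^{-1/2}$. Since $k\le A\log n$, this forces $p\ge c$, and so $G_0'\ge ck$. If $p\ge1/5$, then $H\le2n^{-1/2}$. By (2) this forces $\frac12-p\ge c$, and so $G_1'\ge ck$. ∎

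We now choose a level $L$ that separates small minorities from large ones. Given $L$, put
$$b=\log\frac{n-L}{L},\qquad\rho=\frac{k^{10}}{\sqrt L},\qquad\delta=\frac{2k}{\sqrt L}=2k^{-9}\rho,\qquad T=\lceil k^3/\rho\rceil.$$
In the minority case take $L=k^{20}$, so that $\rho=1$.

In the damped case, Lemma 3.1(b) and the choice of $r$ give
$$d(s)\le\frac{3}{2M}\qquad\text{whenever }np\le kM.\tag{10}$$
So $d(-b)<\rho$ when $L=kM$. When $L=n/k^3$, the lower bound in Lemma 3.1(b) gives $d(-b)>\rho$. We choose $L\in(kM,n/k^3)$ with $d(-b)=\rho$. Then $1/(2M)\le\log a\le\rho\le k^{-40}$.

In both cases
$$L\ge k^{r+10}n\theta,\qquad d(-b)\ge\rho,\qquad\rho\le1,\qquad T\delta\le4k^{-6}.$$
Define
$$\mathcal D=\{s:|G(s)|\le b\}=\{s:m(s)\ge L\},\qquad\mathcal R=[-b-\delta,\,b+\delta].$$
Lemma 3.1(a) applies everywhere on $\mathcal D$.

Write $[s]$ for the integer nearest to $np(s)$. The collapse will start from the window
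$$W=[-\log4,\,-\log4+1/k],$$
whose left endpoint corresponds to $p=1/5$. By (1), $1-F(1/5)\le(k^r+1)\theta$, and in the minority case $1-F(1/5)\le2\theta$. Since $\log(1-F)$ is $k$-Lipschitz in $s$, for $s\in W$ we get
$$n\bigl(1-F([s]/n)\bigr)\le\begin{cases}6&\text{in the minority case,}\\ M/2&\text{in the damped case.}\end{cases}\tag{11}$$

The bound on $1-F(1/5)$ also shows that $G(-\log4)>b$. Let $h\in(-\log k,-\log4)$ be the first point at which $G=b$. By Lemma 3.1 and the continuity of $G'$,
$$[-b-\delta,h]\subset\mathcal D,\qquad\text{and}\qquad G'\ge1,\quad d\ge\rho/2\quad\text{on }[-b-\delta,h].\tag{12}$$
Thus $[-b-\delta,h]$ is a component of $\mathcal R\cap\mathcal D$, and every point of $\mathcal R\setminus\mathcal D$ satisfies $|s|<\log k$.

### 3.2. Comparison with a Gaussian chain

Let $\sigma(s)=(npq)^{-1/2}=2\cosh(s/2)/\sqrt n$. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussians, each conditioned to lie in $[-k,k]$. For $s\in\mathcal D$ put
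$$\Psi_t(s)=G(s)+\sigma(G(s))\,\xi_t.$$
Since $|\sigma'|,|\sigma''|\le\sigma/2$, on $\mathcal D$ we have
$$|\Psi_t-G|\le\delta,\qquad|\Psi_t'/G'-1|\le\delta.\tag{13}$$
In particular $\Psi_t(\mathcal D)\subset\mathcal R$. The *orbit* of $S_0$ is the sequence $S_t=\Psi_t(S_{t-1})$, defined up to and including its first point outside $\mathcal D$.

**Lemma 3.2.** Let $S_0\in\mathcal D$ be independent of the $\xi_t$, and let $\mathcal A$ be a set of states. For some possible value $x$ of $[S_0]$,
$$\mathbb P_x[X_t\in\mathcal A\text{ for some }t\le3T]\ge\tfrac12\,\mathbb P\bigl[[S_t]\in\mathcal A\text{ for some }t\le3T\bigr].$$

*Proof.* Fix $s\in\mathcal D$. Write $F=F(p(s))$ and $v=nF(1-F)\ge L/2$. As a function of $\xi_t$, the number $np(\Psi_t(s))$ has derivative $\sqrt v\,(1+O(k/\sqrt v))$. It therefore equals $nF+\sqrt v\,\xi_t+O(k^2)$. So $[\Psi_t(s)]$ takes only values $y$ with $|y-nF|\le2k\sqrt v$, and
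$$\mathbb P\bigl[[\Psi_t(s)]=y\bigr]\le\frac1{\sqrt{2\pi v}}\exp\Bigl(-\frac{(y-nF)^2}{2v}+\frac{Ck^3}{\sqrt v}\Bigr).$$

From the state $[s]$, the true chain takes a binomial step, shifted by $z$ if there is a source. Since $|dF/dp|\le k$, its mean and variance are within $O(k)$ of $nF$ and $v$. By (3),
$$\mathbb P\bigl[[\Psi_t(s)]=y\bigr]\le e^{Ck^3/\sqrt L}\;\mathbb P_{[s]}[X_1=y].$$
Now $Tk^3/\sqrt L=O(k^{-4})$. By successive conditioning, given $S_0$, any path of at most $3T$ steps is at most twice as likely for $[S_t]$ as for $X_t$ started at $[S_0]$. Sum over paths up to their first visit to $\mathcal A$, and average over $S_0$. ∎

### 3.3. Growth of intervals

In this subsection the numbers $\xi_t\in[-k,k]$ are fixed, and all estimates are uniform in them. Write $\Phi_t=\Psi_t\circ\dots\circ\Psi_1$. The *distortion* of $\Phi_t$ on an interval is $\sup|\Phi_t'|/\inf|\Phi_t'|$.

**Lemma 3.3.** Let $I\subset\mathcal R$ be an interval, and let $I_j=\Phi_j(I)$. Suppose that $1\le t\le T$ and $I_0,\dots,I_{t-1}\subset\mathcal D$.

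(a) $\Phi_t$ is monotone on $I$, with $|\Phi_t'|\ge2/3$.

(b) If $|I_{t-1}|\le6\log k$, then $\Phi_t$ has distortion at most $k^C$ on $I$.

(c) If $t=T$, then $|\Phi_t'|\ge n^2$ on $I$.

*Proof.* Part (a) follows from (6), (13) and $T\delta=o(1)$. It applies equally to compositions that start at a later time.

For (b), part (a) gives $|I_j|\le9\log k$ for all $j<t$. We have $\Psi_{j+1}'=G'\cdot(1+\sigma'(G)\xi_{j+1})$. By (6) and (13), the oscillation of $\log|\Psi_{j+1}'|$ on $I_j$ is at most
$$C\int_{I_j}(|G'|-1)+\delta\,|G(I_j)|=C\bigl(|I_{j+1}|-|I_j|\bigr)+O(\delta|I_{j+1}|).$$
The sum over $j\le t-2$ telescopes and is $O(\log k)$. In the last step $|\Psi_t'|$ lies in $[1/2,2k]$. This proves (b).

For (c), if $s\in\mathcal R$ and $s\le-\log k$, then $s+\rho/4\le\Psi_j(s)\le2$. The mirror statement holds for $s\ge\log k$. Since $b\le Ck$, an orbit in $\mathcal R\cap\mathcal D$ visits $[-\log k,\log k]$ at least once in every $Ck/\rho$ steps. It makes at least $ck^2$ such visits before time $T$. By Lemma 3.1(a),
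$$|\Phi_T'|\ge\tfrac23(1+c)^{ck^2}\ge n^2.\qquad∎$$

**Lemma 3.4.** Let $I\subset[-b-\delta,h]$ be an interval. Suppose that either

(i) $|I|\ge6\log k$, or

(ii) we are in the damped case, $I\subset[-b,-b+3]$ and $|I|\ge3k^2\rho$.

Then the points whose orbits visit $W$ by time $T$ make up a fraction at least $k^{-C}$ of $I$.

*Proof.* On $[-b-\delta,h]$ every $\Psi_t$ is increasing and moves points to the right by at least $\rho/4$. So every orbit passes $h$ by time $T$. The points whose orbits remain at most $h$ through time $t$ form an interval $[-b-\delta,u_t]$, or the empty set. Here $u_0=h$. Since $\Psi_t(h)\ge b-\delta>0$, induction gives $\Phi_t(u_t)=h$ whenever $u_t$ exists.

Call the set of points whose orbits first exceed $h$ at time $t$ a *cell*. Every cell except the leftmost has the form $(u_t,u_{t-1}]$. The map $\Phi_t$ sends it onto $(h,\Psi_t(h)]$, which contains $W$ and has length at most $Ck$.

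By Lemma 3.1(b), $\Psi_t(s)>h$ implies $s\ge h-\log k-2$. So $\Phi_{t-1}$ maps the cell into an interval of length $\log k+2$. By Lemma 3.3, every cell has length at most $2\log k$, and $\Phi_t$ has distortion at most $k^C$ on it. Hence a fraction at least $k^{-C}$ of each cell, except possibly the leftmost, is mapped into $W$.

It suffices to show that the cells containing the endpoints of $I$ cover at most two thirds of $I$. Under (i) this is now clear. Under (ii) we show that every cell meeting $I$ has length at most $k^2\rho$.

Let $(s_j)$ be an orbit with $s_0\in[-b-\delta,-b+4]$, and put $d_j=d(s_j)$. Then $d_0\le C\rho$. Since $d(-\log k)\ge1$ and $|d'|\le Cd$, the inequality $d_j\le1/k$ implies $s_j\le-\log k-1$, and so $s_{j+1}\le-\log k$. For such $j$ we have $s_{j+1}-s_j=d_j+O(\delta)$. Taylor's formula and Lemma 3.1(b) then give
$$d_{j+1}\le d_j\bigl(G'(s_j)+C\delta+Cd_j^2\bigr)\le d_j\,\Psi_{j+1}'(s_j)\,e^{C\delta+Cd_j^2}.$$
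Over these steps $\sum d_j\le2(b+1)\le Ck$, so $\sum d_j^2\le C$. At the first $j$ with $d_j>1/k$, the orbit has not yet passed $h$, and
$$\Phi_j'(s_0)\ge\frac{c}{k\rho}.$$

A cell meeting $I$ and longer than $k^2\rho$ would contain an interval of length $k^2\rho$ of such starting points. By Lemma 3.3(a), its image under $\Phi_{t-1}$ would have length at least $ck>\log k+2$. This is impossible. ∎

**Lemma 3.5.** Let $I\subset\mathcal R$ be an interval with $1/n\le|I|\le1$. At least one of the following holds.

(i) For some $t\le T$, the map $\Phi_t$ is defined and monotone on $I$, with distortion at most $k^C$. Its image has length at least $|I|/2$ and contains a point $s_*$ with $|s_*|<\log k$ and $m(s_*)<L$.

(ii) A fraction at least $k^{-C}$ of the points of $I$ have orbits that visit $W\cup(-W)$ by time $2T$.

*Proof.* Let $t$ be the first time at which $\Phi_t(I)\not\subset\mathcal D$ or $|\Phi_t(I)|>6\log k$. By Lemma 3.3, $t\le T$ and the distortion is at most $k^C$. If $\Phi_t(I)\not\subset\mathcal D$, then (i) holds by (12).

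Otherwise $\Phi_t(I)$ is an interval in $\mathcal R\cap\mathcal D$ that is too long to fit in $[-\log k,\log k]$. It therefore lies in $[-b-\delta,h]$ or in its mirror image. Apply Lemma 3.4 or its mirror version, with the noise $\xi_{t+1},\xi_{t+2},\dots$, and pull back by $\Phi_t$. This gives (ii). ∎

### 3.4. Probability of approaching a consensus

**Corollary 3.6.** From any state, with probability at least $k^{-C}$, the chain visits a state $y$ with $m_y\le3L$ within $3T$ steps.

*Proof.* We may assume that the initial state $x$ has $m_x>3L$. Then $S_0=\log(x/(n-x))$ lies in $\mathcal D$. Let $I$ be the interval with center $G(S_0)$ and radius $\sigma(G(S_0))$. It lies in $\mathcal R$ and has length between $4/\sqrt n$ and $1$. The variable $S_1$ has density at least $c/|I|$ on it.

Condition on $\xi_2,\xi_3,\dots$ and apply Lemma 3.5 to $I$. In case (i), the points within $1/k$ of $s_*$ make up a fraction at least $ck^{-2}$ of the image, and they satisfy $m_{[s]}\le3L$. In case (ii) the same inequality holds on $W\cup(-W)$, by (11). Either way, the rounded orbit visits the required set by time $2T+1$ with probability at least $k^{-C}$. Lemma 3.2 completes the proof. ∎

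## 4. Upper bounds on the convergence time

### 4.1. The damped rule

In this subsection we are in the damped case. Fix an opinion, and let $Z_t$ be the number of agents holding it. Put $\iota=1$ if it is the opinion of the source, and $\iota=0$ otherwise. Given $Z_t$,
$$Z_{t+1}\sim\iota+\operatorname{Bin}\bigl(n-1,F(Z_t/n)\bigr).$$

**Lemma 4.1.** (a) If $\iota=0$ and $Z_0\le2M$, then with probability at least $c$ the process $Z$ hits $0$ within $M$ steps.

(b) Suppose that $Z_0<4L$, and that $\iota=1$ or $Z_0>2M$. Then with probability at least $c$ the process $Z$ visits $[4L,5L]$ within $t_1=\lceil20M\log n\rceil$ steps.

*Proof.* (a) For $f\le1/2$ and $0\le\lambda\le1$, the second derivative in $\lambda$ of $\log(1-f+fe^{-\lambda})$ is at least $f/6$. So this function is at least $-f(\lambda-\lambda^2/12)$. By (10), $nF(x/n)\le(1+2/M)x$ for $x\le kM$. For such $x$ and $48/M\le\lambda\le1$,
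$$\mathbb E[e^{-\lambda Z_{t+1}}\mid Z_t=x]\ge\exp\bigl(-(\lambda-\lambda^2/24)x\bigr)\ge\exp\Bigl(-\frac{\lambda x}{1+\lambda/24}\Bigr).$$

Put $t_0=\lfloor M/4\rfloor$ and $\lambda_t=(1+(t_0-t)/24)^{-1}$, so that $48/M\le\lambda_0\le100/M$. Then $e^{-\lambda_tZ_t}$ is a submartingale up to time $t_0$, if it is stopped when $Z$ exceeds $kM$. Optional stopping gives
$$e^{-200}\le\mathbb E[e^{-Z_{t_0}}]+e^{-48k}.$$
Hence $Z_{t_0}\le202$ with probability at least $c$. From there the next step is to $0$ with probability at least $c$.

(b) Let $x<4L$. From $d\ge\log a$ we get $nF(x/n)\ge(1+\frac1{2M})x$. Since $M=o(n)$, the conditional mean $\mu$ of $Z_{t+1}$ given $Z_t=x$ is at least $(1+\frac1{3M})x+\iota$. Also
$$\mathbb E[e^{-\lambda Z_{t+1}}\mid Z_t=x]\le\exp\bigl(-(1-e^{-\lambda})\mu\bigr).$$
Now put $\lambda_t=\frac1{4M}(1+\frac1{6M})^{-t}$. It follows that
$$\exp\Bigl(-\lambda_tZ_t+\frac\iota2\sum_{i=1}^t\lambda_i\Bigr)$$
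is a supermartingale until $Z$ reaches $4L$.

We have $n\lambda_{t_1}=o(1)$ and $\sum_{i=1}^{t_1}\lambda_i=\frac32-o(1)$. So the probability of staying below $4L$ through time $t_1$ is at most
$$(1+o(1))\exp\bigl(-Z_0/(4M)-3\iota/4\bigr)\le(1+o(1))e^{-1/2}.$$
Finally, from any state below $4L$ the next mean is at most $1+4Le^{C\rho}\le4.5L$. The probability of jumping over $[4L,5L]$ by time $t_1$ is therefore at most $t_1e^{-cL}=o(1)$. ∎

The next lemma explains why no arithmetic condition is needed. A minority of size about $L$ grows so slowly that the noise spreads it over many of the cells of Lemma 3.4.

**Lemma 4.2.** If $Z_0\in[4L,5L]$, then with probability at least $k^{-C}$ we have $n-Z_t\le2M$ for some $t\le3T+1$.

*Proof.* By symmetry take $Z=X$. Start the Gaussian chain at $S_0=\log(Z_0/(n-Z_0))$, which lies in $[-b+1,-b+2]$. Let $\nu=k^{26}$, so that $\nu\le T$ and $\nu\rho\le k^{-14}$.

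On $[-b,-b+3]$ we have $d,d'\le C\rho$, and $\sigma(G(s))$ is of order $L^{-1/2}$. So for every choice of the noise, $S_0,\dots,S_\nu$ stay in this interval. Every product of consecutive derivatives $\Psi_j'(S_{j-1})$ with $j\le\nu$ lies in $[1/2,2]$.

The law of $(\xi_1,\dots,\xi_\nu)$ dominates the standard Gaussian measure restricted to $[-k,k]^\nu$. Under the standard Gaussian measure, write $\xi_i=\zeta/\sqrt\nu+\xi_i^\perp$, where $\zeta=\nu^{-1/2}\sum_i\xi_i$ is independent of $\xi^\perp$. With probability at least $1/2$, all $|\xi_i^\perp|\le k-1$. Fix such a $\xi^\perp$. For $|\zeta|\le1$,
$$\frac{\partial S_\nu}{\partial\zeta}=\frac1{\sqrt\nu}\sum_{i=1}^\nu\sigma(G(S_{i-1}))\prod_{j=i+1}^\nu\Psi_j'(S_{j-1}).$$
This lies between two positive constant multiples of $\sqrt{\nu/L}=k^3\rho$. So $S_\nu$ has conditional density at least $c/|I|$ on an interval $I\subset[-b,-b+3]$ with $|I|\ge ck^3\rho$.

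The later noise is independent of all this. By Lemma 3.4(ii), the orbit visits $W$ by time $2T$ with probability at least $k^{-C}$. By Lemma 3.2, the true chain visits $\{[s]:s\in W\}$ by time $3T$ with probability at least $k^{-C}$. By (11) and Markov's inequality, one step later there are at most $2M$ zeros with probability at least $1/2$. ∎

*Proof of Theorem 1.3.* An agent can discard some of its samples at random. So we may replace $k$ by the largest odd integer not exceeding $\min\{k,5\log n\}$. This changes $1+n\theta$ by at most a constant factor. After decreasing $\alpha$, we are in the setting of Section 3, and we use the damped rule.

Start from any state. By Corollary 3.6 and Markov's inequality, with probability at least $k^{-C}$ some opinion has fewer than $4L$ holders within $3T+1$ steps. There are three cases.

1. It is the wrong opinion, with at most $2M$ holders. Lemma 4.1(a) leads to the correct consensus.
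2. It is the correct opinion. Lemmas 4.1(b) and 4.2 lead to case 1.
3. It is the wrong opinion, with more than $2M$ holders. The same two lemmas lead to case 2, since $2M<4L$.

Each of these transitions has probability at least $k^{-C}$. Each takes at most $k^CM$ steps, because $\rho\ge1/(2M)$. The correct consensus is absorbing, so $\mathbb P[\tau\le k^CM]\ge k^{-C}$ from every state. The Markov property now gives both bounds in the theorem. ∎

### 4.2. The minority rule

In this subsection we are in the minority case. A small minority is now multiplied by about $k$ in each round, so the noise has no time to accumulate. Instead we use repeated near-collapses to widen a set of accessible states.

We identify $x$ with $n-x$, so that a state is the size of the minority. Say that $x$ *leads to* a set of states if the chain started at $x$ visits that set within $k^C$ steps with probability at least $k^{-C}$. If $x$ leads to $\mathcal A$ and every state of $\mathcal A$ leads to $\mathcal A'$, then $x$ leads to $\mathcal A'$, with a larger $C$. We compose this relation only a bounded number of times.

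From a state $y$, the next minority has size $y'\le\sqrt n$ with probability at least $\mathbb P[\operatorname{Bin}(n,m_y/n)=y']$. In particular,
$$m_y\le\log k+1\quad\Longrightarrow\quad y\text{ leads to }0.\tag{14}$$
By (11), this applies to $y=[s]$ for every $s\in W\cup(-W)$.

For an integer $u\ge1$ and $\ell>0$, the *band* $B(u,\ell)$ is the set of integers in $[u,ue^\ell]$. All bands below satisfy $ue^\ell\le k^C$. We say that $x$ *covers* a band if it leads to each single state in that band, with a common constant $C$.

Fix a constant $\Lambda\ge1$, to be chosen below, and put $\ell_*=\Lambda(\log k)/k$. The exponents $C$ may now also depend on $\Lambda$.

**Lemma 4.3.** Suppose that $x$ covers $B(u,\ell)$, and that $u\ge k$ or $\ell\le\ell_*$. Then $x$ covers $B(ku,\ell)$.

*Proof.* Let $y'\in B(ku,\ell)$ and $y=\lfloor y'/k\rfloor$. Then $y\in B(u,\ell)$, $nF(y/n)=ky+o(1)$, and $0\le y'-ky<k$.

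If $u\ge k$, then $(y'-ky)^2/(ky)\le1$. If $\ell\le\ell_*$, then also $y'-ky\le ku(e^\ell-1)\le2ky\ell$, so
$$\frac{(y'-ky)^2}{ky}\le2k\ell\le2\Lambda\log k.$$
In both cases (4) shows that the step from $y$ to $y'$ has probability at least $k^{-C}$. ∎

**Lemma 4.4.** There is $c_1>0$, not depending on $\Lambda$, such that the following holds. Suppose that $x$ covers $B(u,\ell)$, where $k^{-21}\le\ell\le\ell_*$. Then $x$ leads to $0$, or $x$ covers $B(u',c_1k\ell)$ for some $u'$.

*Proof.* By Lemma 4.3 we may assume $u\ge k^{50}$. Let $I$ be the interval of length $\ell/2$ with left endpoint $\log(u/(n-u))$, and let $S_0$ be uniform on $I$. Then $I\subset[-b,-\log k]$ and $[S_0]\in B(u,\ell)$. By Lemma 3.2, $x$ leads to every set that the rounded orbit visits by time $3T$ with probability at least $k^{-C}$.

Apply Lemma 3.5 for each value of the noise. If alternative (ii) has probability at least $1/2$, then $x$ leads to $0$ by (14). So assume that alternative (i) has probability at least $1/2$.

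Under (i), the image $\Phi_t(I)$ contains an interval of length $\ell/4$ that contains $s_*$. That interval in turn contains one of the form $J=[i\ell/8,(i+1)\ell/8]$ with $i\in\mathbb Z$. There are at most $k^{22}$ possibilities for $J$, so one of them occurs with probability at least $k^{-23}$. Fix this $J$. On it,
$$|s|\le\log k+1,\qquad m(s)\le Le^{k\ell/4}\le k^{20+\Lambda}.$$

By the distortion bound, each subinterval of $J$ of length $k^{-30-\Lambda}$ is visited by time $T$ with probability at least $k^{-C}$. Rounding moves a point of $J$ by $O(k/n)$ in the coordinate $s$, and $\log m$ is $k$-Lipschitz. Therefore
$$x\text{ leads to }\{y:|m_y-m(s)|\le1\}\qquad\text{for every }s\in J.\tag{15}$$

If $m(s)\le\log k$ for some $s\in J$, then $x$ leads to $0$ by (14). Otherwise Lemma 3.1(c) gives $|(\log m)'|\ge|G'|/2\ge ck$ on $J$. Hence $m(J)$ contains an interval $[\mu,\mu e^{c_1k\ell}]$ with $\mu\ge\log k$, where $c_1$ does not depend on $\Lambda$.

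Every integer in $B(\lfloor\mu\rfloor,c_1k\ell)$ is within $1$ of $m(s)$ for some $s\in J$. By (15) and (4), $x$ leads to that integer. ∎

*Proof of Theorem 1.5.* Take $\alpha=1$ and $\Lambda=\max\{1,9/c_1\}$. By the Markov property, it suffices to show that every state leads to $0$. By Corollary 3.6 and (14), we need only consider states $x$ with $\log k\le m_x\le3L=3k^{20}$.

The band $B(\lfloor m_x\rfloor,k^{-21})$ consists of a single integer, and $x$ covers it by (4). Apply Lemma 4.4 repeatedly, each time replacing $\ell$ by $\min\{c_1k\ell,\ell_*\}$. If at some stage $x$ leads to $0$, we are done. Otherwise $\ell=\ell_*$ after at most $21$ applications. One more application shows that $x$ leads to $0$ or covers a band $B(u,9\log k)$.

This band contains $B(ku,8\log k)$. By Lemma 4.3, $x$ then covers $B(u',8\log k)$ for some $u'$ with $k^{50}\le u'\le k^C$. Let $S_0$ be uniform on the interval of length $7\log k$ with left endpoint $\log(u'/(n-u'))$. This interval lies in $[-b,-\log k]$, and $[S_0]\in B(u',8\log k)$.

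By Lemma 3.4(i), the orbit of $S_0$ visits $W$ by time $T$ with probability at least $k^{-C}$. By Lemma 3.2 and (14), $x$ leads to $0$. ∎
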